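\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\mat}[1]{{\sf M}_{#1}}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\psl}[2]{{\sf PSL}_{#1}(#2)}
\newcommand{\slg}[2]{{\sf SL}_{#1}(#2)}
\newcommand{\spg}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\po}[1]{{\sf P}\Omega^+_8(#1)}
\newcommand{\gtwo}[1]{{\sf G}_2(#1)}
\newcommand{\F}{\mathbb F}
\newcommand{\wT}{\widehat T}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Quasisimple groups with few orbits]{Quasisimple subgroups of wreath products in product action with few orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

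\begin{abstract}
Baddeley, Praeger and Schneider determined the transitive simple subgroups of a finite wreath product $\sym\Gamma\wr\sy\ell$ in product action. We weaken both hypotheses. The transitive quasisimple subgroups are classified, and for $\ell\geq3$ a quasisimple subgroup is shown to have at least $\ell+1$ orbits, with a finite and explicit list of exceptions. This gives the least possible number of orbits for every $\ell$. For $\ell\geq136$ we also find the exact minimum, which is nearly $2^\ell$, when one obvious family of alternating groups is excluded.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a simple, or even quasisimple, subgroup of a wreath product in product action almost always has more orbits than there are coordinates. Throughout, $\Gamma$ is a finite set of size $m\geq2$, and $W=\sym\Gamma\wr\sy\ell$ acts in product action on $\Omega=\Gamma^\ell$, where $\ell\geq2$. A group $G$ is \emph{quasisimple} if it is perfect and $G/{\sf Z}(G)$ is simple. For a prime power $q$ put $m_q=q^3(q^4-1)/(2,q-1)$.

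\begin{theorem}\label{main}
Let $G$ be a quasisimple subgroup of $W$ with $r$ orbits on $\Omega$.
\begin{enumerate}
\item[(i)] If $r=1$, then $\ell=2$, and $G$ and $m$ are as in Table~$\ref{trans}$.
\item[(ii)] If $\ell\geq3$, then either $r\geq\ell+1$, or $G$, $m$, $\ell$ and $r$ are as in Table~$\ref{few}$.
\end{enumerate}
Every entry of the two tables occurs.
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{|c|l|c|}
\hline
 & G & m\\ \hline\hline
1&\alt6&6\\
2&\mat{12}&12\\
3&\spg4q,\ q\geq4\mbox{ even}&q^2(q^2-1)/2\\
4&\po q&m_q\\
5&2^2.\po q,\ q\mbox{ odd or }q=2&2m_q\\ \hline
\end{array}
$$
\caption{Transitive quasisimple subgroups}\label{trans}
\end{table}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{\ell=3}\\ \hline
G&m&r\\ \hline\hline
\alt6&6&2\\
\mat{12}&12&2\\
\po2&120&3\\
\po3&1080&2,\ 3\\
2^2.\po3&2160&3\\
\po5&39000&3\\ \hline
\end{array}
\qquad
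\begin{array}{|c|l|}
\hline
\multicolumn{2}{|c|}{m=2}\\ \hline
G&(\ell,r)\\ \hline\hline
\alt5&(6,4)\\
\psl27&(7,4),\ (8,8)\\
\slg27&(8,4),\ (9,8)\\
\mat{11}&(11,8)\\
\slg2{11}&(12,8)\\
2.\mat{12}&(12,5),\ (13,10)\\
\psl33&(13,8)\\ \hline
\end{array}
$$
\caption{Quasisimple subgroups with at most $\ell$ orbits, $\ell\geq3$}\label{few}
\end{table}

The case in which $G$ is simple and $r=1$ is the classification of Baddeley, Praeger and Schneider~\cite[Theorem~1.1]{bps}, and accounts for rows~1--4 of Table~\ref{trans}. (In rows~3 and~4 our $m$ is the index of the subgroup named in \cite[Lemma~5.2]{bps}. The degrees tabulated in the arXiv version of that paper differ from these indices by powers of~2.) Theorem~\ref{main} lists, for every $\ell\geq2$, the quasisimple subgroups with fewer than $\ell$ orbits. Its bound is sharp, as $\alt\ell$ has $\ell+1$ orbits on binary words.

\begin{corollary}\label{min}
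For fixed $\ell\geq2$ and arbitrary $\Gamma$, the least number of orbits of a simple, or of a quasisimple, subgroup of $W$ is $\ell+1$, except as follows.
$$
\begin{array}{l|ccccccccc}
\ell&2&3&6&7&8&9&11&12&13\\ \hline
\mbox{simple}&1&2&4&4&8&10&8&13&8\\
\mbox{quasisimple}&1&2&4&4&4&8&8&5&8
\end{array}
$$
\end{corollary}

For large $\ell$ the classification can be carried much further. Call $G\leq W$ \emph{standard} if $G\cong\alt k$ with $k\geq7$, and $G$ is conjugate in $W$ to a subgroup of the top group $\sy\ell$ whose orbits on the coordinates have length $1$ or $k$. If there are $j$ orbits of length~1 and $a$ of length~$k$, then $G$ has $m^j\bigl(\binom{k+b-1}k+\binom bk\bigr)$ orbits on $\Omega$, where $b=m^a$. Let $t_n$ be the number of isomorphism classes of tournaments on $n$ vertices.

\begin{theorem}\label{gap}
Let $\ell\geq136$, and let $n$ be the largest integer with $\binom n2\leq\ell$. A quasisimple subgroup $G$ of $W$ that is not standard has at least
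$$
2^{\ell-\binom n2+1}\,t_n
$$
orbits on $\Omega$. Equality holds if and only if $m=2$ and $G\cong\alt n$ acts on the words in $\binom n2$ of the coordinates as on the tournaments on $n$ vertices, and trivially on the other coordinates. The bound is false for $\ell=135$.
\end{theorem}

This bound is $2^{\ell-O(\sqrt\ell\log\ell)}$. One case next to Theorem~\ref{main} is not settled here, namely $\ell=r=2$. It includes every 2-transitive simple group acting on ordered pairs, so there is no finite list.

The work that followed~\cite{bps} has concentrated on transitive groups: innately transitive groups are treated in~\cite{bps2,bps3,book}, and characteristically simple groups in~\cite{ds}. When $m=2$ and $G$ fixes a point, our orbits are the orbits of a permutation group on a power set, for which see~\cite{babai,betz}. The groups in Table~\ref{few} fix no point. The five orbits of $2.\mat{12}$ were found by Gillespie and Praeger~\cite{gp}.

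Section~\ref{prelim} contains some counting lemmas. In Section~\ref{fact} we find the transitive groups by reducing, as in~\cite{bps}, to the full factorisations of Baddeley and Praeger~\cite{bp}. Section~\ref{base} treats subgroups of the base group. The remaining groups are handled in Sections~\ref{top} and~\ref{last} by comparing $|G|$ with $|\Omega|$, a method used for power sets by Cameron, Neumann and Saxl~\cite{cns}. The results depend on the classification of finite simple groups.

If $G$ is quasisimple, we write $Z={\sf Z}(G)$ and $T=G/Z$. Images in $T$ are marked with a bar, $\wT$ is the full covering group of $T$, and $P$ is the least index of a proper subgroup of $T$. Since $G$ is perfect, its proper subgroups have proper images in $T$, and so have index at least~$P$. Facts about individual small groups are taken from the Atlas~\cite{atlas}.

\section{Orbits in product action}\label{prelim}

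Let $I=\{1,\ldots,\ell\}$ and $\Gamma_i=\Gamma\times\{i\}$. Then $W$ is the stabiliser of the partition $\{\Gamma_i\}$ of $\Gamma\times I$, and $\Omega$ is the set of transversals of this partition. For $G\leq W$, the stabiliser $G_i$ of $i\in I$ acts on $\Gamma_i$. The number of orbits of a group on a product $X\times Y$ is at least the product of the numbers of its orbits on $X$ and on $Y$; we use this without comment.

\begin{lemma}\label{basic}
Let $G\leq W$ have $r$ orbits on $\Omega$.
\begin{enumerate}
\item[(i)] We have $r\geq m^\ell/|G|$. If $G$ fixes a point of $\Omega$, then $r\geq\ell+1$.
\item[(ii)] If $G$ is transitive on $I$, then its action on $\Omega$ is determined by the subgroup $G_1$ and the action of $G_1$ on $\Gamma_1$, and the latter may be prescribed arbitrarily. If $G_1$ fixes a point of $\Gamma_1$, then $G$ fixes a point of $\Omega$.
\item[(iii)] For each cycle $C$ of $g\in G$ on $I$, choose $i\in C$, and let $f_C$ be the number of fixed points of $g^{|C|}$ on $\Gamma_i$. Then $g$ fixes $\prod_Cf_C$ points of $\Omega$.
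\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the Hamming distance from a fixed point is a $G$-invariant function with $\ell+1$ values. In (ii), $\Gamma\times I$ is the $G$-set induced from the $G_1$-set $\Gamma_1$, and the $G$-orbit of a fixed point of $G_1$ is a transversal. In (iii), a $g$-invariant transversal is obtained by choosing, for each $C$, a fixed point of $g^{|C|}$ in $\Gamma_i$.
\end{proof}

\begin{lemma}\label{nopair}
Suppose that $G\leq(\sym\Gamma)^\ell$ is intransitive on $\Gamma_i\times\Gamma_j$ for all $i\neq j$. Then $G$ has at least $2^{\ell-1}$ orbits on $\Omega$.
\end{lemma}
\begin{proof}
Write $\mathbb C\Gamma_i=\mathbb C\oplus U_i$ as a $G$-module. The number of orbits is
$$
\sum_{S\subseteq I}\dim\Bigl(\bigotimes_{i\in S}U_i\Bigr)^G .
$$
Let $J$ be the set of $i$ for which $G$ is transitive on $\Gamma_i$. Then $U_i^G\neq0$ for $i\notin J$, and the hypothesis gives $(U_i\otimes U_j)^G\neq0$ for distinct $i,j\in J$. Tensoring invariant vectors, we see that the term indexed by $S$ is non-zero whenever $|S\cap J|$ is even. There are at least $2^{\ell-1}$ such sets $S$.
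\end{proof}

The Schur multiplier of a non-abelian simple group $T$ has order at most $P$, except that it has order $48<3P$ for $T=\psl34$; see~\cite[Chapter~5]{kl} and~\cite{atlas}. By Mar\'oti~\cite[Theorem~1.1]{maroti}, $|T|<P^{1+\lfloor\log_2P\rfloor}$ unless $T$ is an alternating or a Mathieu group.

\begin{lemma}\label{orders}
Let $T$ be a non-abelian simple group that is not alternating.
\begin{enumerate}
\item[(i)] If $P\geq25$, then $|\wT|<P^{2+\lfloor\log_2P\rfloor}$.
\item[(ii)] If $2^P\leq P|\wT|$, then $T$ is $\psl2q$ with $q\in\{7,8,11,13\}$, $\psl33$, $\psl34$, or a Mathieu group.
\item[(iii)] If $P<378$, then $|\wT|<10^{19}$. If $P<210$, then $|\wT|\leq|\psl72|<1.64\cdot10^{14}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the results just quoted, and it implies that $P|\wT|<2^P$ for $P\geq44$. The groups with $P\leq43$ that are not named in (ii) are $\psl2q$ with $16\leq q\leq41$, $\psl35$, $\psl43$, $\psl52$, ${\sf PSU}_3(3)$, ${\sf PSU}_4(2)$ and $\spg62$, and none of them satisfies the inequality. This list and part (iii) are read from the tables of primitive groups in~\cite[Appendix~B]{dm}. The largest groups in the two ranges of (iii) are $\psl82$ and $\psl72$.
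\end{proof}

\section{Some factorisations of quasisimple groups}\label{fact}

A factorisation $T=XY$ with proper subgroups $X$, $Y$ is \emph{full} if $|X|$ and $|Y|$ are divisible by every prime that divides $|T|$. By~\cite[Table~I]{bp}, reproduced in~\cite[Section~4]{bps3}, the full factorisations of finite simple groups are the following, up to interchanging $X$ and $Y$.
$$
\begin{array}{l|l|l}
T&X&Y\\ \hline
\alt6&\alt5&\alt5\\
\mat{12}&\mat{11}&\mat{11},\ \psl2{11}\\
\spg4q,\ q\geq4\mbox{ even}&\spg2{q^2}.2&\spg2{q^2}.2,\ \spg2{q^2}\\
\po q,\ q\geq3&\Omega_7(q)&\Omega_7(q)\\
\po2&\spg62&\spg62,\ \alt7,\ \sy7,\ \alt8,\ \sy8,\ 2^6{:}\alt7,\ 2^6{:}\alt8\\
\po2&\alt9&\spg62,\ \alt8,\ \sy8,\ 2^6{:}\alt7,\ 2^6{:}\alt8
\end{array}
$$
For each $T$ the factorisation with $|X|=|Y|$ is unique up to an automorphism of $T$; see~\cite[Lemma~5.1 and the proof of Theorem~6.1]{bps}.

We recall the octonion description of $T=\po q$ from~\cite{sv,wilson} and, for $q=2$, from~\cite{cs,gross}. Let $V_1,V_2,V_3$ be copies of the octonion algebra over $\F_q$, with norm $N$ and trace $t$. The spin group consists of the triples in $\Omega(V_1)\times\Omega(V_2)\times\Omega(V_3)$ that preserve the form $t(xyz)$, and it is $\wT$ if $q\neq2$. If $q=2$, then $\wT$ arises in the same way from three copies $\Lambda_i$ of Coxeter's integral octonions, and $V_i=\Lambda_i/2\Lambda_i$.

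A \emph{projective sphere of type $i$} is the set of 1-spaces of $V_i$ spanned by the vectors of a given non-zero norm. A \emph{sphere of type $i$} is the set of vectors of a given non-zero norm in $V_i$ if $q$ is odd, and the set of 240 units of $\Lambda_i$ if $q=2$. These sets are $\wT$-orbits of sizes $m_q$ and $2m_q$, respectively. We need three facts.
\begin{enumerate}
\item[(O1)] A maximal subgroup of $T$ of index at most $2m_q$ is either the stabiliser $\Omega_7(q)$ of a point of a projective sphere, or a parabolic subgroup of index $p_q=(q+1)(q^2+1)(q^3+1)$; see~\cite{kleidman}.
\item[(O2)] If $q$ is even and $q>2$, then $\wT=T$. Otherwise ${\sf Z}(\wT)=\{1,z_1,z_2,z_3\}$, and the stabiliser in $\wT$ of a point of a sphere of type $i$ is a perfect group $2.\Omega_7(q)$ with centre $\langle z_i\rangle$.
\item[(O3)] The stabiliser in $\wT$ of the pair $(1,1)$ in $V_1\times V_2$ (in $\Lambda_1\times\Lambda_2$ if $q=2$) is the automorphism group $\gtwo q$. It acts in the same way on all three copies and preserves $t$. Two non-scalar elements of $V_i$ lie in the same $\gtwo q$-orbit if and only if they have the same trace and norm.
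\end{enumerate}

\begin{proposition}\label{two}
A quasisimple group $G$ is a transitive subgroup of $\sym\Gamma\wr\sy2$ only if $G$ and $m$ are as in Table~$\ref{trans}$, and every row occurs. In rows~$4$ and~$5$ we may take $\Gamma_1$ and $\Gamma_2$ to be the projective spheres, respectively the spheres, of types $1$ and $2$ and norm~$1$.
\end{proposition}
\begin{proof}
As $G$ is perfect, it lies in the base group. Hence $G=AB$, where $A$ and $B$ are stabilisers of points of $\Gamma_1$ and $\Gamma_2$, both of index $m$. Put $Z_A=Z\cap A$ and $Z_B=Z\cap B$. Since $G$ is faithful on $\Omega$, we have $Z_A\cap Z_B=1$. If $Z=1$, we obtain rows~1--4 from~\cite{bps}, so assume that $Z\neq1$.

We claim that the factorisation $T=\bar A\bar B$ is full. Suppose that a prime $p$ divides $|T|$ but not $|\bar A|$. Then $\bar B$ contains a Sylow $p$-subgroup of $T$. Thus, if $B_p$ and $Z_p$ are Sylow $p$-subgroups of $B$ and $Z$, then $S=B_pZ_p$ is a Sylow $p$-subgroup of $G$. As $G$ is perfect, transfer gives $Z_p\leq S'\leq\Phi(S)$, and so $S=B_p$. Therefore $p$ does not divide $m=|G:A|$. But then $p$ divides $|\bar A|$, a contradiction. The claim follows by symmetry.

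Since $Z\neq1$, the group $T$ is $\alt6$, $\mat{12}$, or $\po q$ with $q$ odd or $q=2$. We have $|\bar A|/|\bar B|=|Z_B|/|Z_A|$, and $|Z|$ divides~4 unless $T=\alt6$. The list of full factorisations now shows that $|\bar A|=|\bar B|$, and hence $|Z_A|=|Z_B|$.

If $T$ is $\alt6$ or $\mat{12}$, then $Z$ is cyclic, so $Z_A=Z_B=1$. In the first case $|G|$ divides $60^2$, which forces $G=\slg29$. This is impossible, since $A$ has even order and the only involution of $G$ is central. In the second case $|A\cap B|=7920^2/190080=330$, so $A\cap B$ embeds with index~2 in the simple group $\bar A\cap\bar B\cong\psl2{11}$, which is also impossible.

Let $T=\po q$. By the uniqueness noted above, we may assume that $\bar A$ and $\bar B$ are the stabilisers of $\langle1\rangle$ in $V_1$ and $V_2$. As $A'=(AZ)'$, it follows from (O2) that $A$ contains the image in $G$ of the stabiliser of $1$ in the sphere of type~1. In particular $Z_A$ contains the image of $z_1$. Similarly $Z_B$ contains the image of $z_2$. Hence $Z=Z_A\times Z_B$, and $|Z|$ is a square. Thus $G=\wT$, and $A$ and $B$, having order $2|\Omega_7(q)|$, are the stabilisers just mentioned. Conversely, $|\wT|=(2m_q)^2|\gtwo q|$, so (O3) shows that $\wT$ is transitive and faithful on the product of the two spheres.
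\end{proof}

\section{Quasisimple subgroups of the base group}\label{base}

\begin{lemma}\label{third}
Let $G$ be a quasisimple subgroup of $(\sym\Gamma)^3$ that is transitive on $\Gamma_1\times\Gamma_2$, with point stabiliser $H$. Let $s$ be the number of $H$-orbits on $\Gamma_3$, which is also the number of $G$-orbits on $\Gamma^3$. Then $s\geq2$, and the triples $(G,m,s)$ that occur with $s\leq3$ are those in the left half of Table~$\ref{few}$. If $s=2$, then $H$ is ${\sf D}_{10}$, $\psl2{11}$ or $\gtwo3$, and has an orbit on $\Gamma_3$ of length $5$, $11$ or $702$, respectively.
\end{lemma}
\begin{proof}
Proposition~\ref{two} applies to the group induced on $\Gamma_1\times\Gamma_2$. Assume that $s\leq3$. Then $G$ has at most three orbits on $\Gamma_3$.

Let $T$ be $\alt6$ or $\mat{12}$. Then $m=P$, and $G$ is non-trivial on $\Gamma_3$. So $Z=1$, and $\Gamma_3$ is equivalent to one of the two actions $\Gamma_1$, $\Gamma_2$ of degree $m$. The stabiliser of a point of either of these is 2-transitive on the other. Hence $H$, which is ${\sf D}_{10}$ or $\psl2{11}$, has orbits of lengths $1$ and $m-1$.

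Let $T=\spg4q$. Then $G=T$ and $|H|=4(q^2+1)$. If $q\geq8$, then $m>3|H|$. If $q=4$, then $m=120$ is not a sum of at most three divisors of $|H|=68$. So this case does not arise.

Let $T=\po q$, so that $m$ is $m_q$ or $2m_q$. We regard $\Gamma_3$ as a $\wT$-set. By (O1) and (O2), each of its orbits is a point, a sphere or a projective sphere, or has length divisible by $p_q$. The integer $(q^2+1)/(2,q-1)\geq5$ divides both $m_q$ and $p_q$. It therefore divides the number of fixed points, which must be zero. Also $p_q\nmid2m_q$, because $q^3+1\nmid2(q-1)$. Hence $\Gamma_3$ is a projective sphere, a sphere, or a union of two projective spheres.

The group $H$ acts on $\Gamma_3$ as the group $\gtwo q$ of (O3); note that if $m=m_q$, then the centre is trivial on $\Gamma_3$. For odd $q$, the non-scalar octonions of a given non-zero norm form $q$ orbits, one for each trace. Negation fixes just one of these orbits. There are also two scalars if the norm is a square. For even $q$, each non-singular 1-space contains a unique vector of norm~1. The numbers of orbits are therefore as follows.
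$$
\begin{array}{l|c|c|c}
&q\mbox{ odd, square norm}&q\mbox{ odd, non-square norm}&q\mbox{ even}\\ \hline
\mbox{projective sphere}&(q+3)/2&(q+1)/2&q+1\\
\mbox{sphere}&q+2&q&\geq5\ \ (q=2)
\end{array}
$$
The last entry holds because the trace takes five values on the 240 units. All entries are at least~2, so a union of two projective spheres gives $s\geq4$. The entries that are at most~3 give exactly the last four rows of the left half of Table~\ref{few}.

The value $s=2$ occurs only for $q=3$ and a projective sphere of norm $-1$. There the vectors of trace~0 give an orbit of length $|\gtwo3:\slg33|/2=378$, and the other orbit has length~702.
\end{proof}

\begin{proposition}\label{baseprop}
Let $\ell\geq3$, and let $G$ be a quasisimple subgroup of $(\sym\Gamma)^\ell$ with $r$ orbits on $\Omega$. Then $r\geq2^{\ell-2}$. If $r\leq\ell$, then $\ell=3$ and $G$ is as in the left half of Table~$\ref{few}$.
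\end{proposition}
\begin{proof}
Since $2^{\ell-1}\geq\ell+1$, Lemma~\ref{nopair} allows us to assume that $G$ is transitive on $\Gamma_1\times\Gamma_2$, with point stabiliser $H$. Then $r$ is the number of $H$-orbits on $\Gamma_3\times\cdots\times\Gamma_\ell$. By Lemma~\ref{third}, $H$ has at least two orbits on each factor. Hence $r\geq2^{\ell-2}$, which exceeds $\ell$ if $\ell\geq5$. The case $\ell=3$ is Lemma~\ref{third}.

If $\ell=4$ and $r\leq4$, then $H$ has two orbits on each of $\Gamma_3$ and $\Gamma_4$, and is transitive on the product of any orbit in $\Gamma_3$ with any orbit in $\Gamma_4$. By Lemma~\ref{third}, $G$ is simple, and $5^2$ divides $|{\sf D}_{10}|$, or $11^2$ divides $|\psl2{11}|$, or $702^2$ divides $|\gtwo3|=2^6\cdot3^6\cdot7\cdot13$. All three statements are false.
\end{proof}

\section{Quasisimple groups that move a coordinate}\label{top}

\begin{proposition}\label{topprop}
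Let $G$ be a quasisimple subgroup of $W$ that is transitive on $I$ and has $r\leq\ell$ orbits on $\Omega$. Then $m=2$, and $(G,\ell,r)$ is one of
\begin{gather*}
(\alt5,6,4),\quad(\psl27,7,4),\quad(\mat{11},11,8),\quad(\psl33,13,8),\\
(\slg27,8,4),\quad(\slg2{11},12,8),\quad(2.\mat{12},12,5).
\end{gather*}
All seven occur.
\end{proposition}
\begin{proof}
Put $K=G_1$. By Lemma~\ref{basic}, $K$ has no fixed point on $\Gamma_1$, and
\begin{equation}\label{star}
m^\ell\leq\ell\,|G|\leq\ell\,|\wT|.
\end{equation}
An element of $Z\cap K$ that is trivial on $\Gamma_1$ is trivial on every $\Gamma_i$, and so is the identity.

The integer $d=|T:\bar K|$ divides $\ell$, so $2^d\leq d|\wT|$. For $k\geq9$, the only proper subgroups of $\alt k$ of index less than $\binom k2$ are the point stabilisers~\cite[Theorem~5.2A]{dm}, and $2^{\binom k2}>\binom k2k!$. Together with Lemma~\ref{orders}(ii) and the Atlas, this shows that either $(T,\bar K)=(\alt k,\alt{k-1})$ with $k\geq6$, or $T$ and $\bar K$ are as in Table~\ref{cand}.

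\begin{table}[ht]
$$
\begin{array}{|c|r|l|}
\hline
T&|\wT|&\bar K\ (d)\\ \hline\hline
\alt5&120&\alt4\ (5),\quad{\sf D}_{10}\ (6),\quad\sy3\ (10)\\
\alt6&2160&3^2{:}4\ (10)\\
\alt7&15120&\psl32\ (15)\\
\alt8&40320&{\sf AGL}_3(2)\ (15)\\
\psl27&336&\sy4\ (7),\quad7{:}3\ (8)\\
\psl28&504&2^3{:}7\ (9)\\
\psl2{11}&1320&\alt5\ (11),\quad11{:}5\ (12)\\
\psl2{13}&2184&13{:}6\ (14)\\
\psl33&5616&3^2{:}{\sf GL}_2(3)\ (13)\\
\psl34&967680&2^4{:}\alt5\ (21)\\
\mat{11}&7920&\mat{10}\ (11),\quad\psl2{11}\ (12)\\
\mat{12}&190080&\mat{11}\ (12)\\
\mat{22}&5322240&\psl34\ (22)\\
\mat{23}&10200960&\mat{22}\ (23)\\
\mat{24}&244823040&\mat{23}\ (24)\\ \hline
\end{array}
$$
\caption{Candidates for the stabiliser of a coordinate}\label{cand}
\end{table}

\emph{Step 1: the case $(T,\bar K)=(\alt k,\alt{k-1})$, $k\geq6$.} The preimage $KZ$ of $\alt{k-1}$ is perfect, unless $k=6$ and $3$ divides $|Z|$. If it is perfect, then $K=KZ$, so $\ell=k$ and $m\geq k-1$. This contradicts~\eqref{star}, as $(k-1)^k>k|\wT|$.

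Otherwise $KZ={\sf C}_3\times K'$, where $K'$ is $\alt5$ or $\slg25$. Thus $\ell$ is $6$ or $18$, and~\eqref{star} gives $\ell=6$ and $m\leq4$. Then $K'$ is trivial on $\Gamma_1$, so $G=3.\alt6$ and $m=3$. By Lemma~\ref{basic}(iii), an element of order prime to~3 with $c$ cycles on $I$ fixes $3^c$ points. These elements contribute
$$
3^6+45\cdot3^4+90\cdot3^2+144\cdot3^2=6|G|
$$
to the sum in the orbit-counting lemma. The Sylow 3-subgroups of $G$ have exponent~3, so an element inducing two 3-cycles on $I$ also has fixed points. Hence $r>6$, a contradiction.

We may now assume that Table~\ref{cand} applies. If $Z\not\leq K$, then $\ell\geq2d$, and~\eqref{star} leaves only $G=\slg25$ with $K\cong\alt4$. But $\slg25$ has no such subgroup. So $Z\leq K$ and $\ell=d$.

\emph{Step 2: the case $m\geq3$.} By~\eqref{star}, $m=3$ and $(T,\ell)$ is $(\alt5,5)$, $(\psl27,7)$ or $(\mat{12},12)$. Now $K$ is transitive on the three points of $\Gamma_1$, so its central subgroup $Z$, of order at most~2, acts trivially there. Thus $Z=1$. The group $\psl27$ then violates~\eqref{star}, and $\mat{11}$ has no subgroup of index~3. For $\alt5$, each involution fixes $3^3$ points, so $r\geq(3^5+15\cdot3^3)/60>5$. Hence $m=2$.

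\emph{Step 3: the candidates with $m=2$.} Let $K_0$ be the kernel of $K$ on $\Gamma_1$, a subgroup of index~2. If $Z=1$, then the existence of $K_0$ and~\eqref{star} leave
$$
(G,\ell)=(\alt5,6),\ (\alt6,10),\ (\psl27,7),\ (\psl33,13),\ (\mat{11},11).
$$
If $Z\neq1$, then $|Z|=2$ and $K=Z\times K_0$. The central involution acts on $\Gamma\times I$ as a product of $\ell$ transpositions, so $\ell$ is even, because $G$ is perfect. Thus $G$ is $\slg2q$ with $q\in\{5,7,9,11,13\}$, or $2.\mat{12}$, or $2.\mat{22}$. The last group would have a monomial representation of degree~22 with all constituents faithful, whereas its faithful irreducible degrees are $10$ or at least~$56$. In $\slg2q$ the only involution is central, so $K_0\cong\bar K$ has odd order. This leaves
$$
(G,\ell)=(\slg27,8),\ (\slg2{11},12),\ (2.\mat{12},12).
$$
In each of the eight cases, $K$ is unique up to automorphisms of $G$ and has a unique subgroup of index~2. By Lemma~\ref{basic}(ii), each case gives exactly one action.

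\emph{Step 4: counting orbits.} By Lemma~\ref{basic}(iii), an element $g$ with $c$ cycles on $I$ fixes $2^c$ points, unless some power of $g$ is conjugate to an element of $K\setminus K_0$, in which case it fixes none.

In $\alt6$ all involutions of $K$ lie in $K_0$, so $360r\geq2^{10}+45\cdot2^6$ and $r>10$. The group $2.\mat{12}$ is the automorphism group of the Hadamard code of length~12, and its orbits are the five sets of words at distance $0,\ldots,4$ from that code~\cite[Section~4]{gp}.

In $\mat{11}$ there is one class of elements of order~4, and $K\setminus K_0=\mat{10}\setminus\alt6$ consists of elements of orders $4$ and $8$. So exactly the elements of orders $1,2,3,5,6,11$ have fixed points. Each of the other five groups has one class of involutions, and this class meets $K\setminus K_0$. So exactly the elements of odd order have fixed points. Listing elements by increasing order, we obtain the following values of $r|G|$.
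$$
\begin{array}{ll}
\alt5:&2^6+20\cdot2^2+24\cdot2^2=4\cdot60,\\
\psl27:&2^7+56\cdot2^3+48\cdot2=4\cdot168,\\
\slg27:&2^8+56\cdot2^4+48\cdot2^2=4\cdot336,\\
\slg2{11}:&2^{12}+110\cdot2^4+264\cdot2^4+120\cdot2^2=8\cdot1320,\\
\psl33:&2^{13}+104\cdot2^7+624\cdot2^5+1728\cdot2=8\cdot5616,\\
\mat{11}:&2^{11}+165\cdot2^7+440\cdot2^5+1584\cdot2^3+1320\cdot2^3+1440\cdot2=8\cdot7920.
\end{array}
$$
This completes the proof.
\end{proof}

\section{Proofs of the main results}\label{last}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Part (i) follows from part (ii) and Proposition~\ref{two}. For (ii), assume that $r\leq\ell$. By Proposition~\ref{baseprop} we may assume that $G$ moves a coordinate.

Suppose that $G$ fixes a coordinate $i$ and is non-trivial on $\Gamma_i$. Then $m\geq P$ and $\ell=P+e$ with $e\geq1$. Now $|G|\leq3P\cdot P!/2$, and $P^P/P!\geq5P$ as $P\geq5$. So $r\geq P^\ell/|G|>3P^e>\ell$, a contradiction.

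Thus, if $G$ fixes $j$ coordinates, then $r$ is $m^j$ times the number of orbits on the words in the other coordinates. If $G$ had at least $|\Delta|+1$ orbits on $\Gamma^\Delta$ for each of its non-trivial orbits $\Delta\subseteq I$, then $r\geq2^j\prod_\Delta(|\Delta|+1)\geq\ell+1$. So for some $\Delta$ the group induced on $\Gamma^\Delta$ is listed in Proposition~\ref{topprop}, and $m=2$.

A second non-trivial orbit on $I$ would give $\ell\geq|\Delta|+P$, and then $2^\ell>\ell|\wT|$ in all seven cases, contrary to Lemma~\ref{basic}(i). Hence $G$ is faithful on $\Gamma^\Delta$. If it has $r_0$ orbits there, then $r=2^jr_0$ and $\ell=|\Delta|+j$. The inequality $r\leq\ell$ holds exactly when $j=0$, or $j=1$ and $G$ is $\psl27$, $\slg27$ or $2.\mat{12}$. This gives the right half of Table~\ref{few}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{min}$]
A group of prime order $p$ fixes a point if $p\nmid m$, and has at least $m^{\ell-1}$ orbits if $p\mid m$. So it has at least $\ell+1$ orbits when $\ell\geq3$. By Theorem~\ref{main}, it remains to attain the value $\ell+1$ for $\ell\geq4$. For $\ell\geq5$ take $\alt\ell$ acting on binary words. For $\ell=4$ let $\mat{12}$ act on $\Gamma_1\times\Gamma_2\times\Gamma_1\times\Gamma_1$, where $\Gamma_1$ and $\Gamma_2$ are its two actions of degree~12. The subgroup $H=\psl2{11}$ fixes one point of $\Gamma_1$ and is 2-transitive on the rest, so it has five orbits on $\Gamma_1\times\Gamma_1$.
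\end{proof}

The next estimate comes from the usual enumeration of tournaments, due to Davis~\cite{davis}.

\begin{lemma}\label{tour}
The group $\alt n$ has $2t_n$ orbits on the tournaments on $\{1,\ldots,n\}$. If $n\geq17$, then $t_n<1.06\cdot2^{\binom n2}/n!$.
\end{lemma}
\begin{proof}
An involution reverses some pair, so the automorphism group of a tournament has odd order and lies in $\alt n$. This proves the first assertion.

An element $g$ of odd order with $c$ cycles on unordered pairs fixes $2^c$ tournaments. If $g$ moves $s$ points, then it moves $s(2n-s-1)/2\geq s(n-1)/2$ pairs, in cycles of length at least~3. Hence $c\leq\binom n2-s(n-1)/3$. There are at most $n^s$ such elements, at most $n^3/3$ if $s=3$, and none if $s\in\{1,2,4\}$. With $x=n2^{-(n-1)/3}<0.43$ we obtain
$$
n!\,t_n\,2^{-\binom n2}\leq1+\frac{x^3}3+\frac{x^5}{1-x}<1.06.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{gap}$]
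Note that $n\geq17$ and $\ell<\binom{n+1}2$. By Lemma~\ref{tour}, the tournament action attains the bound. Suppose that $G$ is not standard and has $r\leq2^{\ell-\binom n2+1}t_n$ orbits. Then $r<2.12\cdot2^\ell/n!$. By Proposition~\ref{baseprop}, $G$ moves a coordinate, so $P\leq\ell$. Lemma~\ref{basic}(i) gives
\begin{equation}\label{big}
|G|>(m/2)^\ell\,n!/2.12.
\end{equation}

Suppose that $T$ is not alternating. We use Lemma~\ref{orders}. If $P<210$, then $|G|<1.64\cdot10^{14}<17!/2.12$. If $210\leq P<378$, then $n\geq21$ and $|G|<10^{19}<21!/3$. If $P\geq378$, then $n\geq28$, and since $P<(n+1)^2/2$ we have
$$
\log_2|G|<4\bigl(\log_2(n+1)\bigr)^2<\log_2(n!/3).
$$
(For $n=28$ the last two terms are less than $95$ and greater than $96$, and the second grows faster.) Each case contradicts~\eqref{big}.

Thus $T=\alt k$, and $k\geq n$ by~\eqref{big}. For each $i\in I$ we have $|T:\bar G_i|\leq\ell<k(k-1)\leq\binom k3$. By~\cite[Theorem~5.2A]{dm}, $\bar G_i$ is $T$, the stabiliser of a point, or the stabiliser of an unordered pair. So it contains a natural subgroup $\alt{k-2}$. The preimage $L_i$ of this subgroup in $G$ is perfect, and hence $Z\leq L_i\leq G_i$.

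If some $L_i$ is non-trivial on $\Gamma_i$, then $m\geq k-2$. As $\ell\geq k\geq17$, inequality~\eqref{big} then gives $|G|>((k-2)/2)^k>k!$, which is false. So each $L_i$ is trivial on $\Gamma_i$. It follows that $Z=1$, and that $G_i$ is trivial on $\Gamma_i$ whenever the orbit of $i$ has length $1$ or $k$, because $G_i$ is then simple.

Since $G$ is not standard, it has an orbit $\Delta\subseteq I$ of length $\binom k2$. Therefore $k=n$, and $G$ fixes the remaining coordinates, of which there are fewer than $n$. Now~\eqref{big} forces $m=2$. For $i\in\Delta$ the group $G_i\cong\sy{n-2}$ acts on $\Gamma_i$ either trivially or through its unique quotient of order~2. By Lemma~\ref{basic}(ii), $\Gamma^\Delta$ is accordingly the set of graphs or the set of tournaments on $n$ vertices. Every element fixes at least as many graphs as tournaments, and an involution fixes more. So there are more orbits on graphs, and $G$ is as stated.

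Finally let $\ell=135$, so that $n=16$ and the bound is at least $2^{136}/16!$. Let $m=2$, and let $G=\psl72$ be the subgroup of the top group that permutes $127$ coordinates as the points of a projective space and fixes the other eight. Each of its $8001$ transvections moves $64$ coordinates, and every other non-identity element moves at least~$96$. The number of orbits is therefore at most
$$
\frac{2^{135}}{|G|}\bigl(1+8001\cdot2^{-32}+|G|\cdot2^{-48}\bigr)<\frac{2^{136}}{|G|}<\frac{2^{136}}{16!}.\qedhere
$$
\end{proof}

\end{document}
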